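# POINTS OF LOW DEGREE ON SUBVARIETIES OF ABELIAN VARIETIES

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We prove finiteness theorems for points of bounded degree on varieties of dimension at least two which need not map onto any curve of positive genus.

For curves, such theorems are due to Harris–Silverman [HS], Abramovich–Harris [AH], Frey [Fr] and Debarre–Klassen [DK], and more recently to Smith–Vogt [SV] and Kadets–Vogt [KV]. Their extension to higher dimension is largely open. A systematic study was begun in [BFGPRV], for products of curves and related surfaces.

Let $A$ be an abelian variety of dimension $g$ over a number field $K$, with an ample line bundle $L$. Let $n$ and $d$ be positive integers with $nd<g$, and put
$$m=\left\lceil \frac{2g-1}{g-nd}\right\rceil .$$

**Theorem 1.** – *Let $X\subset A$ be the intersection of general members of $|L^{e_1}|,\dots,|L^{e_{g-n}}|$, where all $e_i>dm$. Over any finite extension of $K$ over which it is defined, the $n$-dimensional variety $X$ has only finitely many points of degree $\le d$.*

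Here "general" refers to a dense Zariski open set of equations, so there are examples over $K$ itself. It is always enough to take $e_i\ge 2dg$, and $e_i>4d$ suffices if $nd\le g/2$. When $A$ is simple and $n\ge 2$, the Lefschetz theorem shows that $X$ does not map onto a curve of positive genus.

One may also prescribe a subvariety that carries the points of low degree. Let $Y\subsetneq A$ be a closed subscheme defined over $K$, and let $a\ge 0$ be such that $\mathcal I_Y\otimes L^a$ is globally generated.

**Theorem 2.** – *Let $X$ be the intersection of general members of $|\mathcal I_Y\otimes L^{e_1}|,\dots,|\mathcal I_Y\otimes L^{e_{g-n}}|$, where all $e_i>a+dm$. Over any finite extension of $K$ over which $X$ is defined, all but finitely many of its points of degree $\le d$ lie on $Y$.*

For a classical family of surfaces, we obtain the exact analogue of the Harris–Silverman criterion, with no generality assumption. An *Eckardt point* of a cubic threefold is a point lying on infinitely many of its lines.

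**Theorem 3.** – *Let $F$ be the surface of lines on a smooth cubic threefold $V\subset\mathbf P^4$ defined over $K$.*

(i) *If $V$ has no Eckardt point over $\overline K$, the points of degree $\le 2$ are not Zariski dense in $F$.*

(ii) *The surface $F$ has infinitely many points of degree $\le 2$ over some number field if and only if $F_{\overline K}$ contains a curve whose normalization is a double cover of a curve of genus $\le 1$.*

(iii) *If the intermediate Jacobian of $V$ is geometrically simple, then $V$ contains finitely many $K$-lines, and all but finitely many pairs of conjugate quadratic lines are coplanar with one of them. If moreover $V$ lies in a certain dense open set of cubics, then $F$ has only finitely many points of degree $\le 2$.*

These results answer the higher-dimensional problem only in part. Theorem 1 does not determine the least degree in which $X$ has infinitely many points. Its range $nd<g$ is the full range of the method: for $nd\ge g$ the sum map $X^d\to A$ is onto, and Faltings' theorem gives no information. We also cannot decide whether Theorem 3(i) holds for cubics with an Eckardt point.

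The reduction to geometry in §3 is the one used for curves in [AH], [HS] and [DK]. There, abelian subvarieties are excluded by means of linear series. We replace these by a count of jets, in the spirit of Debarre's proof that general complete intersections of large degree and codimension in $A$ have ample cotangent bundle [D]. The analytic counterpart of our question, the hyperbolicity of symmetric powers, is studied in [CCR].

## 2. Notation

We fix an embedding $\overline K\subset\mathbf C$, and geometric statements refer to complex varieties. For a subvariety $X$ of $A$, we write $X^{(r)}$ for its $r$-th symmetric power and $s:X^{(r)}\to A$ for the sum map.

An *arc* is a holomorphic map from a disc centered at $0$. An arc in $A$ is *linear* if it has the form $t\mapsto b+\exp(tu)$, with $b\in A$ and $u\in T_0A$. We allow $u=0$.

## 3. Faltings' theorem

Our arithmetic input is the following result.

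**Theorem** (Faltings, [Fa]) – *The Zariski closure of any set of points of an abelian variety which are rational over a fixed number field is a finite union of translates of abelian subvarieties.*

Let $X$ be a projective variety over $K$, embedded in an abelian variety $A$ over some finite extension of $K$. Let $\Sigma$ be an infinite set of closed points of $X$ of degree $\le d$. Infinitely many of them have the same degree $r$. Their Galois orbits are reduced cycles, which define $K$-points of $X^{(r)}$.

Let $Z$ be a positive-dimensional irreducible component of the closure of this set of cycles. The cycles lying on $Z$ are dense in $Z$. Faltings' theorem therefore gives:

(3.1) *$s(Z)=b+B$ for some abelian subvariety $B$ of $A$, possibly zero.*

If $X$ is geometrically irreducible and $\Sigma$ is dense in $X$, we can choose $r$ and $Z$ so that the supports of the cycles of $Z$ cover $X$. If $\Sigma$ is disjoint from a closed subset $Y$ defined over $K$, the general cycle of $Z$ is disjoint from $Y$. In this last situation we have:

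(3.2) *There are $r$ arcs in $X\smallsetminus Y$, not all constant, whose sum is linear.*

Indeed, choose a smooth point $z$ of $Z$ which is a reduced cycle disjoint from $Y$, and at which $s:Z\to b+B$ is a submersion. If $B=0$, take any non-constant arc in $Z$ through $z$. If $B\ne0$, lift a non-constant linear arc of $b+B$ by a local section of $s$ through $z$. Since $X^r\to X^{(r)}$ is étale over $z$, this arc lifts to $X^r$ after shrinking the disc.

Let $\gamma(X)$ be the least $k$ for which the sum map $X^k\to A$ has a positive-dimensional fiber. For a curve in its Jacobian, this is the gonality. Frey's inequality [Fr] extends at once:

(3.3) *If $X$ has infinitely many points of degree $\le d$, then $\gamma(X)\le 2d$.*

To see this, let $\widetilde Z\subset X^r$ be an irreducible subvariety mapping onto $Z$. The fibers of the sum map $\widetilde Z\times\widetilde Z\to 2b+B$ have dimension at least $2\dim Z-\dim B\ge1$.

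We will see that $\gamma(X)=\lfloor g/n\rfloor+1$ for a general complete intersection of large degree. Thus (3.3) gives only about half of the range of Theorem 1.

## 4. Jets on abelian varieties

We need two elementary facts. The first is a consequence of the following result.

**Theorem** (Bauer–Szemberg, [BS]) – *If $L$ is ample on $A$ and $T\subset A$ is a finite subscheme of length $<e$, the restriction $H^0(A,L^e)\to H^0(T,L^e|_T)$ is surjective.*

(4.1) *If $T$ is disjoint from $Y$ and $e>a+\operatorname{length}(T)$, the restriction $H^0(A,\mathcal I_Y\otimes L^e)\to H^0(T,L^e|_T)$ is surjective.*

Apply the theorem to $L^{e-a}$, and multiply by a section of $\mathcal I_Y\otimes L^a$ which vanishes at no point of $T$.

For $m\ge2$, let $J$ be the algebraic group of morphisms $\operatorname{Spec}\mathbf C[t]/(t^m)\to A$. Each of its elements can be written uniquely as
$$b+\exp(tu_1+\dots+t^{m-1}u_{m-1}),$$
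so that $J\simeq A\times(T_0A)^{m-1}$. Such a jet is a closed immersion when $u_1\neq0$. The jets of linear arcs form a closed subgroup $\Lambda_1$ of dimension $2g$. Those of constant arcs form a closed subgroup $\Lambda_0$ of dimension $g$.

(4.2) *Let $k_1,\dots,k_r$ be positive integers and let $\Lambda$ be $\Lambda_0$ or $\Lambda_1$. The set of $(x_1,\dots,x_r)\in J^r$ with $\sum k_ix_i\in\Lambda$ has dimension $(r-1)mg+\dim\Lambda$.*

This holds because $(x_i)\mapsto\sum k_ix_i$ is a surjective homomorphism $J^r\to J$, and $\dim J=mg$.

## 5. Proof of Theorems 1 and 2

Theorem 1 is the case $Y=\varnothing$, $a=0$ of Theorem 2. By (3.2), Theorem 2 follows from part (i) of the next proposition.

**Proposition 1.** – *Let $1\le n<g$, $d\ge1$ and $m\ge2$ be integers. Let $e_1,\dots,e_{g-n}$ be integers $>a+dm$, and let $X$ be the zero locus of a general element of*
$$W=\bigoplus_{j=1}^{g-n}H^0(A,\mathcal I_Y\otimes L^{e_j}).$$
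*Consider at most $d$ arcs in $X\smallsetminus Y$, not all constant.*

(i) *If $m(g-nd)\ge 2g-1$, their sum is not linear.*

(ii) *If $m(g-nd+1)>g$, their sum is not constant.*

**Proof.** Put $\Lambda=\Lambda_1$ in case (i) and $\Lambda=\Lambda_0$ in case (ii). Fix positive integers $k_1,\dots,k_r$ with sum at most $d$. Let $P\subset J^r$ be the locally closed set of those $(x_1,\dots,x_r)$ such that:

- each $x_i$ is a closed immersion;
- the points $x_i(0)$ are distinct and lie outside $Y$;
- $\sum k_ix_i\in\Lambda$.

A point $p$ of $P$ defines a subscheme $T_p\subset A\smallsetminus Y$ of length $rm\le dm$. Let $I\subset P\times W$ be the set of pairs $(p,w)$ such that $w$ vanishes on $T_p$. By (4.1), each fiber of $I\to P$ is a linear subspace of $W$ of codimension $rm(g-n)$. Using (4.2), we get
$$\dim I-\dim W\le (r-1)mg+\dim\Lambda-rm(g-n)=\dim\Lambda-m(g-rn).$$
Hence, for $w$ in a dense open subset of $W$, the fiber $I_w$ is either empty or satisfies
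$$\dim I_w\le\dim\Lambda-m(g-nd).\tag{5.1}$$
There are finitely many sequences $(k_i)$, so we may take $w$ in all of these open sets.

Suppose now that the zero locus of $w$ carries arcs which contradict the proposition. Discard the constant ones, which changes the sum by a constant, and collect the identical ones. We obtain distinct non-constant arcs $x_1,\dots,x_r$ and positive integers $k_i$, with $r\geq 1$ and $\sum k_i\le d$. The arc $\sum k_ix_i$ is linear in case (i) and constant in case (ii). For $t_0$ outside a discrete subset of the disc, the points $x_i(t_0)$ are distinct and the derivatives $x_i'(t_0)$ are non-zero.

In case (i), the jets of the arcs $t\mapsto x_i(t_0+\lambda t)$ define a point of $I_w$ for all such $t_0$ and all $\lambda\ne0$. The map
$$(t_0,\lambda)\longmapsto \bigl(x_1(t_0),\lambda x_1'(t_0)\bigr)$$
is an immersion, so $\dim I_w\ge2$. But the right-hand side of (5.1) is $2g-m(g-nd)\le1$.

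In case (ii), the sum stays constant under every substitution
$$t\longmapsto t_0+\lambda_1t+\dots+\lambda_{m-1}t^{m-1},\qquad\lambda_1\ne0.$$
Since $x_1$ is an embedding near $t_0$, these substitutions give an $m$-dimensional family of points of $I_w$. But the right-hand side of (5.1) is $g-m(g-nd)<m$. Both cases are impossible. ∎

Take $Y=\varnothing$, $d=\lfloor g/n\rfloor$ and $m=g+1$ in (ii). We find that $\gamma(X)>\lfloor g/n\rfloor$. On the other hand, $X^k\to A$ has positive-dimensional fibers as soon as $nk>g$. This gives the value of $\gamma(X)$ announced in §3.

Theorem 2 also yields varieties on which the points of lowest degree can be described completely. Let $n\ge2$ and $k\ge\max(7,2n+2)$. Let $Y$ be a smooth plane curve of degree $k+1$ with a rational point, embedded in its Jacobian $A$. Then $g=k(k-1)/2>nk$, so Theorem 2 applies with $d=k$.

By [DK], Theorems 1 and 2, the curve $Y$ has finitely many points of degree $<k$. Its points of degree $k$ are, with finitely many exceptions, fibers of projections from rational points of $Y$. The same description therefore holds on a general $n$-dimensional complete intersection $X\supset Y$ of large degree. In particular, $k$ is exactly the least degree in which $X$ has infinitely many points.

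## 6. Lines on cubic threefolds

Let $V$ and $F$ be as in Theorem 3. The surface $F$ is smooth and irreducible. Its Albanese variety $A$ has dimension $5$ and is the intermediate Jacobian of $V$ ([CG]). Over a finite extension of $K$, the Albanese map embeds $F$ in $A$ ([B2]). We use the following known facts.

(6.1) *One can identify $\mathbf P(T_0A)$ with $\mathbf P^4$ so that $\mathbf P(T_\ell F)=\ell$ for every line $\ell\in F$* ([CG]).

(6.2) *The map $\bigwedge^2H^0(A,\Omega^1_A)\to H^0(F,\Omega_F^2)$ is injective* ([CG]).

(6.3) *There is a point $\kappa\in A$ such that $\ell_1+\ell_2+\ell_3=\kappa$ whenever the three lines form a plane section of $V$* ([CG]).

(6.4) *The map $s:F^{(2)}\to A$ is injective over the complement of $\kappa-F$.*

The last statement follows from a theorem of Druel ([Dr]; see also [B4]). It says that the second Chern class identifies the moduli space of semistable sheaves of rank $2$ on $V$ with $(c_1,c_2,c_3)=(0,2,0)$ with the blow-up of $A$ along the surface of classes of conics. This surface is $\kappa-F$. Distinct unordered pairs of lines give distinct points $\mathcal I_{\ell_1}\oplus\mathcal I_{\ell_2}$ of the moduli space, whence (6.4).

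We draw two consequences.

(6.5) *No plane of $\mathbf P^4$ meets all the lines of $V$.*

By (6.1), a plane is defined by two independent $1$-forms $\alpha$ and $\beta$ on $A$, and it meets $\ell$ exactly when $\alpha\wedge\beta$ vanishes on $T_\ell F$. Now apply (6.2).

(6.6) *The surface $F$ contains a translate of a non-zero abelian subvariety of $A$ if and only if $V$ has an Eckardt point.*

If $F$ contains a translate of $B\ne 0$, all the corresponding lines contain $\mathbf P(T_0B)$, by (6.1). Conversely, the lines through an Eckardt point form a cone over a smooth plane cubic ([CG]), so $F$ contains an elliptic curve.

**Proof of Theorem 3.** (i) Assume that the points of degree $\le2$ are dense. By (3.1) and (6.6), the set $F(K)$ is finite. So §3 provides an irreducible $Z\subset F^{(2)}$, with $s(Z)=b+B$, whose general cycle is reduced and whose cycles cover $F$. In particular $\dim Z\ge2$.

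Suppose first that the two lines of a general cycle of $Z$ meet. Their plane cuts out a third line on $V$, so $\kappa-b-B\subset F$ by (6.3). By (6.6) we get $B=0$. The third line is therefore fixed, and it meets every line of $V$. This contradicts (6.5).

The two lines $\ell_1,\ell_2$ of a general cycle are thus skew. By (6.1), the map $s$ is an immersion at this cycle, so
$$\dim B=\dim Z\ge2\qquad\text{and}\qquad \mathbf P(T_0B)\subset\langle\ell_1,\ell_2\rangle\simeq\mathbf P^3.$$
If $\dim B\ge3$, a fixed plane in $\mathbf P(T_0B)$ meets $\ell_1$ and $\ell_2$, hence every line of $V$. This again contradicts (6.5).

There remains the case $\dim B=\dim Z=2$. By (6.6), the surface $b+B$ is not contained in $\kappa-F$. By (6.4), $Z$ is birational to $B$.

Let $\alpha_1,\alpha_2,\alpha_3$ be independent $1$-forms on $A$ which vanish on $B$. Let $\widetilde Z\subset F\times F$ be an irreducible surface over $Z$ whose first projection $p_1$ is dominant. On $\widetilde Z$ we have $p_1^*\alpha_i+p_2^*\alpha_i=0$. For $\omega=\alpha_i\wedge\alpha_j$, this gives
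$$p_1^*\omega+p_2^*\omega=2\,p_1^*\omega .$$
The left-hand side is the pull-back of a holomorphic $2$-form on a smooth projective model of $Z$, by Mumford's trace construction [M]. By (6.2), the three forms obtained for $i<j$ are independent. This is absurd, since an abelian surface has geometric genus $1$.

(ii) If $F$ contains such a curve, enlarge $K$ so that the double cover is defined over $K$ and its target has infinitely many rational points. Their preimages have degree $\le2$.

Conversely, assume that $F$ has infinitely many points of degree $\le2$ over some number field. If $V$ has an Eckardt point, then $F$ contains an elliptic curve, which is a double cover of $\mathbf P^1$. If not, the points lie on finitely many curves by (i). After enlarging the field, the normalization of one of these curves has infinitely many points of degree $\le2$. By [HS], a curve of genus $\ge2$ with this property is hyperelliptic or bielliptic, and in smaller genus the conclusion is clear.

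(iii) If $A$ is simple, then $B=0$ in (3.1) for $r\le2$, because $\dim Z\le4$. In particular $F(K)$ is finite. Since $s$ is an immersion at every pair of skew lines, only finitely many quadratic lines are skew to their conjugate. Each of the other conjugate pairs spans a plane defined over $K$, and the third line in that plane is defined over $K$. This proves the first assertion.

For a line $\ell\subset V$, the planes through $\ell$ with singular residual conic form a plane quintic $\Delta_\ell$. The pairs just found give distinct $K$-points on the finitely many curves $\Delta_\ell$ with $\ell\in F(K)$. It is therefore enough to show that, for general $V$, every $\Delta_\ell$ is irreducible of geometric genus $\ge2$.

Choose coordinates in which $\ell$ is given by $y=(y_0,y_1,y_2)=0$. The equation of $V$ is
$$\sum_{i,j=0}^1a_{ij}(y)x_ix_j+2\sum_{i=0}^1b_i(y)x_i+c(y)=0,$$
where the $a_{ij}=a_{ji}$, the $b_i$ and $c$ have degrees $1$, $2$ and $3$. The curve $\Delta_\ell$ is defined by the determinant of the corresponding symmetric $3\times 3$ matrix $M(y)$. Its only singularities are nodes, at the points where $M(y)$ has rank $1$ ([B1], Proposition 1.2).

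A reducible nodal quintic has at least four nodes. So if $\Delta_\ell$ has at most three nodes, it is irreducible of geometric genus $\ge3$. As $F$ is a surface, it remains to check that having four nodes is a condition of codimension $\ge3$ on the smooth cubics through a fixed line $\ell$.

- Suppose that three nodes are not collinear. The values of $M$ at three non-collinear points are arbitrary, and rank $\le1$ imposes three conditions at each. The codimension is at least $9-6=3$.
- Suppose that four nodes lie on a line $R\subset\mathbf P^2$. Then $\det(a_{ij})$, which has degree $2$, vanishes on $R$. Hence $\sum a_{ij}x_ix_j$ restricts on $R$ to $\lambda(y)u(x)^2$, with $\lambda$ and $u$ linear, and this imposes three conditions. The restriction is non-zero because $V$ is smooth along $\ell$, so we may take $u=x_0$. Then $a_{11}=0$ on $R$, and the minor $a_{11}c-b_1^2$ vanishes at the four nodes. Thus $b_1=0$ on $R$, which imposes three more conditions. The codimension is at least $6-2=4$.

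This completes the proof. ∎

The monodromy group of the family of smooth cubic threefolds has finite index in $\mathrm{Sp}_{10}(\mathbf Z)$ ([B3]). By Hilbert's irreducibility theorem in the form of [Se], §10.6, both hypotheses of Theorem 3(iii) therefore hold for all cubics over $K$ outside a thin set. Such a cubic threefold contains only finitely many lines defined over quadratic extensions of any given number field containing $K$.
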